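\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\KHI}{KHI}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\title[Floer minimal knots and their homology classes]{Floer minimal knots are not determined by their homology classes}
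\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot is Floer minimal if its knot Floer homology has the same rank as the Floer homology of the ambient manifold. Each homology class of a lens space is conjectured to contain exactly one such knot, and this would imply the Berge conjecture. We show that the corresponding statement for L-spaces is false, in both Heegaard Floer and instanton homology. In a Seifert fibered L-space with large Euler number and $n$ singular fibers of large distinct orders, most homology classes contain at least $(n-1)!/2$ inequivalent Floer minimal knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a rational homology sphere $Y$. The work of Ozsv\'ath and Szab\'o \cite{OS04a,OS04b,OS11} gives the inequalities
\begin{equation}\label{eq_HF}
\rank\HFK(Y,K;\bZ/2)\ \ge\ \rank\HF(Y;\bZ/2)\ \ge\ |H_1(Y;\bZ)|.
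\end{equation}
One calls $K$ \emph{Floer minimal}, or \emph{Floer simple}, when the first is an equality, and one calls $Y$ an \emph{L-space} when the second is. In instanton homology, the results of Li--Ye \cite[Proposition 3.14]{LY22} and Scaduto \cite[Corollary 1.4]{Sca15} give
\begin{equation}\label{eq_I}
\dim_\bC\KHI(Y,K)\ \ge\ \dim_\bC\II^\#(Y)\ \ge\ |H_1(Y;\bZ)|,
\end{equation}
and $K$ is \emph{instanton Floer minimal} when the first of these is an equality.

Floer minimality is known to be a very restrictive condition. Li, Xie, and Zhang \cite{LXZ21} studied it in balanced sutured manifolds with non-zero instanton homology. Under a hypothesis on the homotopy class of the knot, they proved that an instanton Floer minimal knot lies in a closed connected summand. Binns obtained a Heegaard Floer version under a homological hypothesis (see \cite[Section 1]{Che26}). Building on this and on work of Ni, Chen \cite{Che26} proved that in a closed irreducible manifold with non-zero Thurston norm, every rationally null-homologous Floer minimal knot is trivial. None of these results constrains knots in L-spaces, which is where the familiar non-trivial examples occur.

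Each homology class of a lens space contains a \emph{simple knot}, and simple knots are Floer minimal. Baker--Grigsby--Hedden \cite[Conjecture 1.5]{BGH08} and Rasmussen \cite{Ras07} conjectured that there are no other Floer minimal knots in lens spaces. Equivalently, a Floer minimal knot in a lens space should be determined by its homology class. This conjecture is the basis of the Floer-theoretic approach to the Berge conjecture \cite{Hed11,Ras07}.

The Floer-theoretic evidence for uniqueness is not special to lens spaces. Ni and Wu \cite{NW14} proved that a Floer minimal knot in any L-space minimizes the rational genus in its homology class, and that its Alexander gradings are determined by this class and the correction terms. In particular, the unknot is the only null-homologous example. Greene and Levine \cite[Section 6]{GL16} constructed Floer minimal knots from strong Heegaard diagrams, and raised the problem of their existence and uniqueness. Greene and Ni \cite{GN13} showed that genus minimizers in lens spaces are not unique, but their new examples do not appear to be Floer minimal.

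In this paper we show that uniqueness fails in L-spaces, even up to homeomorphism. We will use the following terminology.

\begin{defn}
A knot $K$ in a rational homology sphere $Y$ is \emph{minimal in both theories} if all the inequalities in \eqref{eq_HF} and \eqref{eq_I} are equalities. Two knots in $Y$ are \emph{equivalent} if some homeomorphism of $Y$ carries one onto the other. The homeomorphism is allowed to reverse the orientation of $Y$ or of the knot.
\end{defn}

Our first result is the following.

\begin{thm}\label{thm_many}
For every $N$, there are an irreducible L-space $Y$ and a class in $H_1(Y;\bZ)$ represented by $N$ pairwise inequivalent knots that are minimal in both theories. Moreover, there are such L-spaces with $p=|H_1(Y;\bZ)|$ arbitrarily large and $N\ge p/(\log p)^4$.
\end{thm}

The examples are Seifert fibered. Given pairs $(a_1,b_1),\dots,(a_n,b_n)$ of coprime positive integers, let $Y(a,b)$ be the Seifert fibered space over $S^2$ with
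\begin{equation}\label{eq_pi1}
\pi_1(Y(a,b))=\langle\, c_1,\dots,c_n,h \mid c_1^{a_1}=\dots=c_n^{a_n}=h,\ \ c_1^{b_1}\cdots c_n^{b_n}=1\,\rangle .
\end{equation}
Here $h$ is a regular fiber and $c_i$ is the fiber of order $a_i$; see Section \ref{subsec_seifert}. Theorem \ref{thm_many} is a consequence of the next statement.

\begin{thm}\label{thm_main}
Suppose $n\ge 3$, and suppose $a_1,\dots,a_n$ are distinct and at least $3$. Let $u_1,\dots,u_n$ be integers such that
\begin{equation}\label{eq_u}
0\le u_i\le b_i \qquad\text{and}\qquad u_i\not\equiv 0,\ b_i \pmod{a_i}.
\end{equation}
Then one can associate an oriented knot $K_\sigma\subset Y(a,b)$ to each of the $(n-1)!$ cyclic orders $\sigma$ of $\{1,\dots,n\}$, with the following properties.
\begin{enumerate}
\item $K_\sigma$ is minimal in both theories.
\item $[K_\sigma]=u_1[c_1]+\dots+u_n[c_n]$.
\item Let $f$ be a homeomorphism of $Y(a,b)$. If $f(K_\sigma)$ is freely homotopic to $K_\tau$, then $\sigma=\tau$. If it is freely homotopic to the reverse of $K_\tau$, then $\sigma$ is the reverse of $\tau$.
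\end{enumerate}
In particular, the knots $K_\sigma$ represent at least $(n-1)!/2$ equivalence classes.
\end{thm}

Taking $\tau=\sigma$ in (3), we see that no homeomorphism reverses $K_\sigma$. By contrast, simple knots in lens spaces are strongly invertible.

Theorem \ref{thm_main} also shows that non-uniqueness is the typical behavior in these manifolds.

\begin{cor}\label{cor_generic}
Let $Y$ be a closed oriented Seifert fibered space over $S^2$ with $n\ge3$ singular fibers of distinct orders $a_1,\dots,a_n\ge3$. Suppose its Euler number has absolute value $e\ge 2n$. Then the proportion of classes in $H_1(Y;\bZ)$ that contain at least $(n-1)!/2$ inequivalent knots, all minimal in both theories, is at least
$$
\Big(1-\frac{2n}{e}\Big)\prod_{i=1}^n\Big(1-\frac{2}{a_i}\Big).
$$
\end{cor}

\begin{rem}
We do not settle the conjecture of \cite{BGH08,Ras07} or the Berge conjecture. Lens spaces correspond to $n\le2$, where there is only one cyclic order. Our results show that a proof of the former conjecture has to use more than the fact that a lens space is an L-space. The knots $K_\sigma$ are distinguished by their homotopy classes, and we do not know whether homotopic Floer minimal knots in an L-space must be isotopic.
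\end{rem}

The knot $K_\sigma$ visits the singular fibers in the order $\sigma$, and near each of them it is modeled on one half of a simple knot. Permuting the singular fibers does not change $Y(a,b)$. This is the familiar reason why mutant Montesinos links have the same branched double cover. Floer minimality is verified as in \cite[Section 6]{GL16}, by exhibiting a diagram with $|H_1(Y;\bZ)|$ generators. The cyclic order is then recovered from the actions of triangle groups on CAT(0) complexes.

The knots are constructed in Section \ref{sec_construction}. The proofs of Theorems \ref{thm_many} and \ref{thm_main} and of Corollary \ref{cor_generic} are given in Section \ref{subsec_proofs}.

\section{Seifert fibered spaces and Heegaard diagrams}\label{sec_construction}

\subsection{Doubly pointed diagrams}
We first recall the criterion for Floer minimality that will be used.

Let $Y=H_\alpha\cup_\Sigma H_\beta$ be a Heegaard splitting of genus $n$. Choose $n$ disjoint disks in each handlebody that cut it into a ball, and denote their boundaries by $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$. Suppose a knot $K$ meets each handlebody in one arc, which is disjoint from the disks and unknotted in the resulting ball. Then the curves, together with the two points of $K\cap\Sigma$, form a \emph{doubly pointed Heegaard diagram} of $(Y,K)$. A \emph{generator} of the diagram consists of a permutation $\pi$ and a point of $\alpha_i\cap\beta_{\pi(i)}$ for every $i$.

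We need the following result of Baldwin, Li, and Ye.

\begin{thm}[{\cite[Theorem 1.1]{BLY23}}]\label{thm_BLY}
For a balanced sutured manifold $(M,\gamma)$, the dimension of $\SHI(M,\gamma)$ is at most the number of generators of any admissible sutured Heegaard diagram of $(M,\gamma)$.
\end{thm}

\begin{lem}\label{lem_count}
Suppose $Y$ is a rational homology sphere, and $(Y,K)$ has a doubly pointed Heegaard diagram with exactly $|H_1(Y;\bZ)|$ generators. Then $K$ is minimal in both theories.
\end{lem}

\begin{proof}
Since $b_1(Y)=0$, the diagram has no non-zero periodic domains, so it is admissible. Its generators span a complex that computes $\HFK(Y,K;\bZ/2)$, hence equality holds throughout \eqref{eq_HF}. Removing disks around the two base points gives a sutured diagram for the exterior of $K$ with two meridional sutures. The sutured instanton homology of this manifold is $\KHI(Y,K)$. By Theorem \ref{thm_BLY}, equality holds throughout \eqref{eq_I}.
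\end{proof}

\subsection{Seifert fibered spaces}\label{subsec_seifert}
Fix disjoint round disks $D_1,\dots,D_n$ in the oriented sphere $S^2$, with centers $p_1,\dots,p_n$. Let $P$ be the complement of their interiors. Write $S^1=\bR/\bZ$ and $T_i=\partial D_i\times S^1$. Let $x_i\in H_1(T_i)$ be the class of $\partial D_i\times\{0\}$, oriented counterclockwise around $p_i$, and let $h$ be the class of the $S^1$--factor. Define
$$
Y(a,b)=(P\times S^1)\cup V_1\cup\dots\cup V_n,
$$
where $V_i$ is a solid torus glued along $T_i$ with meridian $a_ix_i-b_ih$. Orient the core $c_i$ of $V_i$ so that $h=a_ic_i$ and $x_i=b_ic_i$ in $H_1(V_i)$. Van Kampen's theorem gives \eqref{eq_pi1}. Therefore
\begin{equation}\label{eq_H1}
H_1(Y(a,b);\bZ)=\Big\langle\, c_1,\dots,c_n,h \ \Big|\ a_ic_i=h,\ \ \sum_i b_ic_i=0\,\Big\rangle,
\end{equation}
and
\begin{equation}\label{eq_order}
|H_1(Y(a,b);\bZ)|=\sum_{j=1}^n b_j\prod_{i\ne j}a_i .
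\end{equation}
Let $\cO$ be the base orbifold, which has a cone point of order $a_i$ at $p_i$. Its orbifold fundamental group is $\Gamma=\pi_1(Y(a,b))/\langle h\rangle$.

\subsection{Construction of the knots}\label{subsec_knots}

\begin{defn}
An \emph{equator} is an oriented simple closed curve $E\subset S^2$ that meets each $D_i$ in a diameter. We write $\sigma(E)$ for the cyclic order in which $E$ passes through $p_1,\dots,p_n$.
\end{defn}

Every cyclic order is realized by some equator. Fix an equator $E$ and integers $0\le u_i\le b_i$. Suppose $E$ enters $D_i$ at $w_i$ and leaves it at $z_i$. Parametrize $\partial D_i$ counterclockwise by $s\in\bR/\bZ$, with $w_i$ at $s=0$ and $z_i$ at $s=1/2$. The arc $1/2\le s\le 1$ then lies to the left of $E$.

Choose a smooth non-decreasing function $\varphi_i:\bR\to\bR$ such that
\begin{equation}\label{eq_phi}
\varphi_i(0)=0,\qquad \varphi_i(1/2)=b_i-u_i,\qquad \varphi_i(s+1)=\varphi_i(s)+b_i,
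\end{equation}
and such that every point of $\frac12+\bZ$ is a regular value. Define
$$
\psi_i:T_i\to\bR/\bZ,\qquad \psi_i(s,t)=\varphi_i(s)+a_it .
$$
This map is a submersion, and it sends $x_i$ and $h$ to the coprime integers $b_i$ and $a_i$. Its fibers are therefore connected, and they are meridians of $V_i$. Hence it extends to a fibration $\psi_i:V_i\to\bR/\bZ$ by meridian disks, which has degree one on $c_i$.

The points $(w_i,0)$ and $(z_i,0)$ both lie on the boundary of the disk $\psi_i^{-1}(0)$. Let $\kappa_i$ be a properly embedded arc in this disk from $(w_i,0)$ to $(z_i,0)$.

\begin{defn}\label{def_knot}
The oriented knot $K(E,u)\subset Y(a,b)$ is the union of $(E\cap P)\times\{0\}$ and the arcs $\kappa_1,\dots,\kappa_n$.
\end{defn}

\begin{lem}\label{lem_homology}
For every equator $E$, we have $[K(E,u)]=\sum_i u_i[c_i]$.
\end{lem}

\begin{proof}
Let $\nu_i$ be the arc $1/2\le s\le1$ of $\partial D_i\times\{0\}$, oriented from $z_i$ to $w_i$. The function $\psi_i$ is constant on $\kappa_i$ and increases by $u_i$ along $\nu_i$. So the loop $\kappa_i+\nu_i$ represents $u_i[c_i]$. The part of $P\times\{0\}$ to the left of $E$ is a disk with boundary $(E\cap P)\times\{0\}-\sum_i\nu_i$. Hence $K(E,u)$ is homologous to $\sum_i(\kappa_i+\nu_i)$.
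\end{proof}

\section{Properties of the knots}

\subsection{Floer minimality}
In this subsection the only assumption is that $0\le u_i\le b_i$.

\begin{prop}\label{prop_minimal}
The knot $K(E,u)$ is minimal in both theories.
\end{prop}

\begin{proof}
Relabel the disks so that $\sigma(E)=(1,2,\dots,n)$. Let $e_i$ be the arc of $E\cap P$ from $z_i$ to $w_{i+1}$, with indices modulo $n$. Cutting $P$ along $e_1,\dots,e_{n-1}$ gives a disk $P'$. For $i<n$, let $N_i\subset P\times S^1$ be the product of a thin neighborhood of $e_i$ with $[-2\epsilon,2\epsilon]$, where $\epsilon>0$ is small. Set
$$
H_\beta=V_1\cup N_1\cup V_2\cup\dots\cup N_{n-1}\cup V_n,
$$
and let $H_\alpha$ be the closure of its complement.

Each $N_i$ is a $1$--handle joining $V_i$ to $V_{i+1}$, so $H_\beta$ is a handlebody of genus $n$. The feet of these handles lie near points where $\psi_i=0$, so they are disjoint from the disks $\psi_i^{-1}(1/2)$. These disks cut $H_\beta$ into a ball. Let $\beta_i$ be the boundary of $\psi_i^{-1}(1/2)$.

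The knot meets $H_\beta$ in one arc, formed by $\kappa_1,\dots,\kappa_n$ and the cores of the handles $N_i$. This arc is disjoint from the disks. After $V_i$ is cut into a ball, the arc $\kappa_i$ lies in a properly embedded disk, so it is unknotted. The whole arc is thus a sum of unknotted arcs, and is unknotted.

In $H_\alpha$, define
$$
\Delta_i=(e_i\times S^1)\cap H_\alpha\quad(i<n),\qquad \Delta_n=(P\times\{\epsilon\})\cap H_\alpha .
$$
For $i<n$, the surface $\Delta_i$ is an annulus cut along a spanning arc, and $\Delta_n$ is a copy of $P'$. So all of these surfaces are disks. They are disjoint, because $e_i\times S^1$ meets $P\times\{\epsilon\}$ only inside $N_i$. Cutting $H_\alpha$ along $\Delta_1,\dots,\Delta_{n-1}$ gives a copy of $P'\times S^1$, and cutting further along $\Delta_n$ gives the ball $P'\times[0,1]$. Therefore $H_\alpha$ is a handlebody. Let $\alpha_i=\partial\Delta_i$.

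The knot meets $H_\alpha$ in the arc $e_n\times\{0\}$. This arc is disjoint from the $\Delta_i$ and lies in a level disk of $P'\times[0,1]$, so it is unknotted. We have obtained a doubly pointed Heegaard diagram of $K(E,u)$.

It remains to count generators. The curve $\beta_j$ is the level set $\psi_j=1/2$ in $T_j$. Away from the feet of the handles, the curve $\alpha_i$ with $i<n$ meets $T_i$ in $\{z_i\}\times S^1$, meets $T_{i+1}$ in $\{w_{i+1}\}\times S^1$, and misses the other tori. On each circle $\{s\}\times S^1\subset T_j$, the map $\psi_j$ is a covering of degree $a_j$. The curve $\alpha_n$ runs along $\partial D_j\times\{\epsilon\}$ for every $j$. On this circle $\psi_j$ is monotone of degree $b_j$, and $1/2$ is a regular value. Hence
$$
|\alpha_i\cap\beta_i|=a_i,\qquad |\alpha_i\cap\beta_{i+1}|=a_{i+1}\quad (i<n),\qquad |\alpha_n\cap\beta_j|=b_j,
$$
and there are no other intersection points.

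Suppose a generator has permutation $\pi$ with $\pi(n)=j$. Then necessarily $\pi(i)=i$ for $i<j$, and $\pi(i)=i+1$ for $j\le i<n$. The number of such generators is $b_j\prod_{i\ne j}a_i$. By \eqref{eq_order}, the total number of generators is $|H_1(Y(a,b);\bZ)|$, and Lemma \ref{lem_count} applies.
\end{proof}

\subsection{Homotopy classes and cyclic orders}
We now assume that $n\ge3$ and $a_i\ge3$ for all $i$, and study the image of $K(E,u)$ in the base orbifold.

\begin{defn}
Let $E$ be an equator, and let $k=(k_1,\dots,k_n)$ be integers with $1\le k_i\le a_i$. Define $\gamma(E,k)$ to be the loop in $P$ that follows $E\cap P$, and goes from $w_i$ to $z_i$ by making $k_i-\frac12$ counterclockwise turns along $\partial D_i$. We call $k$ \emph{admissible} if $2\le k_i\le a_i-1$ for all $i$.
\end{defn}

Two loops in $P$ are said to be \emph{homotopic in $\cO$} if they define the same conjugacy class in $\Gamma$. For the homotopy class in $\cO$, only the number of turns modulo $a_i$ matters. So $k_i-\frac12$ clockwise turns can be replaced by $k_i^*-\frac12$ counterclockwise turns, where
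\begin{equation}\label{eq_kstar}
k_i^*=a_i+1-k_i .
\end{equation}
If $k$ is admissible, then so is $k^*$. The reverse of $\gamma(E,k)$ is homotopic in $\cO$ to $\gamma(-E,k^*)$, where $-E$ is the reverse of $E$.

\begin{lem}\label{lem_projection}
Define $k_i\in\{1,\dots,a_i\}$ by $k_ib_i\equiv u_i\pmod{a_i}$. Then the image of $K(E,u)$ in $\Gamma$ is the conjugacy class of $\gamma(E,k)$. If $u$ satisfies \eqref{eq_u}, then $k$ is admissible.
\end{lem}

\begin{proof}
The map $\psi_i:V_i\to\bR/\bZ$ is a homotopy equivalence. So a path in $V_i$ with given endpoints is determined up to homotopy by the total change of $\psi_i$ along it. This change is zero for $\kappa_i$ and $a_i$ for the fiber $h$. For the path in $\partial D_i\times\{0\}$ from $s=0$ to $s=k_i-\frac12$, it is $k_ib_i-u_i$ by \eqref{eq_phi}, which is a multiple of $a_i$. Hence $\kappa_i$ is homotopic to this path followed by a power of $h$. This proves the first claim. For the second, note that $k_i=a_i$ exactly when $u_i\equiv0$, and $k_i=1$ exactly when $u_i\equiv b_i$.
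\end{proof}

The next proposition is the key to distinguishing the knots.

\begin{prop}\label{prop_order}
Let $E,E'$ be equators and let $k,k'$ be admissible. If $\gamma(E,k)$ and $\gamma(E',k')$ are homotopic in $\cO$, then $\sigma(E)=\sigma(E')$.
\end{prop}

\begin{proof}
A cyclic order is determined by its restrictions to all triples. Given three indices, erase the other cone points. This defines a quotient of $\Gamma$, in which the turns around an erased disk are homotopic to its diameter. The images of the two loops are again loops of the same form, with admissible parameters, and they are still homotopic. We may therefore assume that $n=3$.

Identify $S^2$ with the double of a Euclidean equilateral triangle with unit sides and vertices $p_1,p_2,p_3$. The pure mapping class group of a sphere with three marked points is trivial. So we may assume that each of $E$ and $E'$ is the common boundary of the two triangles, with one of its two orientations.

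The universal cover $X$ of $\cO$ is a plane tiled by equilateral triangles. Say that a vertex of $X$ has \emph{type $i$} if it lies over $p_i$. Each triangle has one vertex of each type, and $2a_i\ge6$ triangles meet at a vertex of type $i$. All cone angles are thus at least $2\pi$, so $X$ is a CAT(0) space \cite[Chapter II.5]{BH99}. The group $\Gamma$ acts on $X$ by isometries.

Lift $\gamma(E,k)$ to a bi-infinite path in $X$, and shrink the disks $D_i$ to their centers. The result is an oriented edge path $\ell$, along which the types of the vertices repeat in the cyclic order $\sigma(E)$. Each half-turn around a vertex crosses one triangle. So at a vertex of type $i$, the path $\ell$ has $2k_i-1$ triangles on one side and $2a_i-2k_i+1$ on the other. Since $k$ is admissible, both numbers are at least $3$, and both angles are at least $\pi$. Hence $\ell$ is a local geodesic, and therefore a geodesic line \cite[Proposition II.1.4]{BH99}. In the same way, $\gamma(E',k')$ gives a geodesic line $\ell'$.

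Since the loops are homotopic in $\cO$, we can choose the lifts so that one element of $\Gamma$ translates both $\ell$ and $\ell'$ forward by distance $3$. The two lines then stay a bounded distance apart when parametrized by arclength. If they coincide, then they have the same orientation, and we are done.

Otherwise, by the flat strip theorem \cite[Theorem II.2.13]{BH99}, they bound a strip $S\subset X$ isometric to $\bR\times[0,d]$, and they are oriented in the same direction. By invariance of domain, the frontier of $S$ is contained in $\ell\cup\ell'$, which lies in the $1$--skeleton. So $S$ is a union of triangles. Starting from the edges of $\ell$, we can then identify $S$ with a horizontal strip in the standard tiling of $\bC$ with vertex set $\bZ+\bZ\omega$, where $\omega=e^{\pi\sqrt{-1}/3}$.

The types on one triangle of $S$ determine those on all the others. It follows that the type of the vertex $m+m'\omega$ depends only on $m-m'$ modulo $3$. Consequently the types appear in the same cyclic order along every horizontal line of edges, read from left to right. This gives $\sigma(E)=\sigma(E')$.
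\end{proof}

\subsection{Proofs of the main results}\label{subsec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For each cyclic order $\sigma$, choose an equator $E_\sigma$ that realizes it, and let $K_\sigma=K(E_\sigma,u)$. Part (1) is Proposition \ref{prop_minimal}, and part (2) is Lemma \ref{lem_homology}.

We prove (3). The orbifold $\cO$ is hyperbolic, because $n\ge3$ and the $a_i$ are distinct and at least $3$. So $\Gamma$ has trivial center, and $\langle h\rangle$ is the center of $\pi_1(Y(a,b))$. A homeomorphism $f$ therefore induces an outer automorphism of $\Gamma$. Every automorphism of a cocompact Fuchsian group is induced by a homeomorphism of its quotient orbifold \cite{Mac67}. Let $\bar f$ be such a homeomorphism of $\cO$.

Since the $a_i$ are distinct, $\bar f$ fixes every $p_i$. After an isotopy, it is smooth and restricts to a rotation or a reflection of each $D_i$. Then $\bar f(E_\sigma)$, with the orientation carried by $\bar f$, is an equator with cyclic order $\sigma$.

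Let $k$ be the admissible tuple given by Lemma \ref{lem_projection}. The image of $f(K_\sigma)$ in $\Gamma$ is represented by $\gamma(\bar f(E_\sigma),k)$ if $\bar f$ preserves the orientation of $S^2$. Otherwise, by \eqref{eq_kstar}, it is represented by $\gamma(\bar f(E_\sigma),k^*)$. The images of $K_\tau$ and of its reverse are represented by $\gamma(E_\tau,k)$ and $\gamma(-E_\tau,k^*)$. Part (3) now follows from Proposition \ref{prop_order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_many}]
Let $n\ge5$, and take $a_i=i+2$, $b_i=i+1$, and $u_i=1$. Then \eqref{eq_u} holds. The manifold $Y(a,b)$ is irreducible, since it is Seifert fibered over a hyperbolic orbifold. By Theorem \ref{thm_main}, it is an L-space, and the class $[c_1]+\dots+[c_n]$ contains $N=(n-1)!/2$ inequivalent knots that are minimal in both theories.

By \eqref{eq_order}, the order $p$ of its first homology satisfies
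$$
\frac{(n+2)!}{2}\ \le\ p\ \le\ n\cdot\frac{(n+2)!}{2}.
$$
Since $n\ge 5$, the first inequality gives $\log p\ge n+2$. The second then gives
$$
N\ \ge\ \frac{p}{n^2(n+1)(n+2)}\ \ge\ \frac{p}{(\log p)^4}.
$$
Both $N$ and $p$ tend to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_generic}]
The ranks in \eqref{eq_HF} and \eqref{eq_I} do not depend on the orientation of $Y$. So we may assume that $Y$ has Seifert invariants $(a_i,b_i)$ with $\sum_i b_i/a_i=e$. We can change the fractions $b_i/a_i$ by integers with sum zero, so we may arrange that $1<b_i/a_i<2$ for $i<n$. Then $b_n/a_n>2$, and $Y=Y(a,b)$.

Choose $r_i\in\{0,\dots,a_i-1\}$ with $r_i\not\equiv0,b_i\pmod{a_i}$. There are $\prod_i(a_i-2)$ choices of $r=(r_1,\dots,r_n)$. Let $M_i=\lfloor (b_i-r_i)/a_i\rfloor$, so that $M_i\ge0$ and $M_i>b_i/a_i-2$. The numbers $u_i=r_i+m_ia_i$ satisfy \eqref{eq_u} whenever $0\le m_i\le M_i$. Hence Theorem \ref{thm_main} applies to all the classes
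\begin{equation}\label{eq_classes}
\sum_i r_ic_i+mh,\qquad 0\le m\le \sum_i M_i .
\end{equation}
For each $r$ there are more than $e-2n$ values of $m$.

We claim that these classes are distinct. Let $G$ be the abelian group generated by $c_1,\dots,c_n,h$ with the relations $a_ic_i=h$. Let $\deg:G\to\bQ$ be the homomorphism with $\deg c_i=1/a_i$. The elements \eqref{eq_classes} are distinct in $G$, because $G/\langle h\rangle=\bigoplus_i\bZ/a_i$ and $h$ has infinite order. Their degrees $\sum_i u_i/a_i$ lie in the open interval $(0,e)$. By \eqref{eq_H1}, the group $H_1(Y;\bZ)$ is the quotient of $G$ by an element of degree $e$, and the claim follows.

We have found at least $(e-2n)\prod_i(a_i-2)$ classes. By \eqref{eq_order}, the total number of classes is $e\prod_i a_i$.
\end{proof}

We conclude with two small examples.

\begin{exmp}
Take $a=(3,4,5)$, $b=(2,3,4)$, and $u=(1,1,1)$. Then $Y(a,b)$ is an atoroidal L-space with $|H_1|=133$. The class $\xi=[c_1]+[c_2]+[c_3]$ has degree $47/60$, which lies in $(0,133/60)$, so $\xi\ne0$. Since $133$ is odd, we have $\xi\neq-\xi$. An isotopy between the two knots $K_\sigma$ would therefore preserve their orientations, which is excluded by Theorem \ref{thm_main}. Thus uniqueness up to isotopy fails even in the absence of essential tori.
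\end{exmp}

\begin{exmp}
Take $a=(3,5,7,9)$, $b=(2,2,2,2)$, and $u=(1,1,1,1)$. Each curve $\partial D_i\times\{0\}$ bounds a M\"obius band in $V_i$ that contains $\kappa_i$ as a spanning arc. Together with $P\times\{0\}$, these bands form a closed surface of Euler characteristic $-2$ that contains every $K_\sigma$. Cutting it along $K_\sigma$ gives two disks joined by four bands. This surface is orientable, and its boundary wraps twice around $K_\sigma$. Thus the $K_\sigma$ are torsion curves in the sense of \cite{GN13}, and their rational genus, as defined in \cite{CG13}, is at most $1/2$.

By Theorem \ref{thm_main}, at least three of these knots are pairwise inequivalent. For comparison, the duals of Berge knots have rational genus less than $1/2$ \cite{Hed11,Ras07}.
\end{exmp}

\end{document}
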